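\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem*{ithmA}{Theorem A}
\newtheorem*{ithmB}{Theorem B}
\newtheorem*{icor}{Corollary}
\newtheorem*{idefn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbE}{\mathbb E}
\newcommand{\caA}{\mathcal A}
\newcommand{\caH}{\mathcal H}
\newcommand{\caL}{\mathcal L}
\newcommand{\caO}{\mathcal O}
\newcommand{\caV}{\mathcal V}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\ket}[1]{|#1\rangle}

\title{Undecidability of the classification of gapped ground state phases with reflection symmetry in four and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

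\begin{document}
\maketitle

\begin{abstract}
A main aim in the classification of gapped ground state phases is to find indices which tell the phases apart. For reflection symmetric quantum spin chains, Ogata defined an index with values in $\bbZ_2$. We show that in dimension $\nu\ge4$ no computable family of indices detects all the distinctions protected by reflection symmetry. We construct translation and reflection invariant commuting projector interactions $\Phi,\Phi_1,\Phi_2,\ldots$, each with gap $1$, local topological order, and a ground state given by a closed formula. They all belong to one phase if the reflection is ignored. The interaction $\Phi_n$ belongs to the reflection symmetric phase of $\Phi$ if and only if a fixed machine halts on the input $n$. The separation holds against all symmetric quasi-local automorphisms, with ancillas and without translation invariance. A variant of the construction shows that the classification without any symmetry is undecidable in the same dimensions.
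\end{abstract}

\section{Introduction}

Two gapped Hamiltonians are in the same phase if they can be joined by a path along which the gap stays open. If the path has to respect a symmetry, one phase may split into several \cite{PTBO}. To prove that two Hamiltonians are in different phases, one looks for an index, that is, a quantity which is constant along such paths and which can be evaluated on a given model.

This approach has been very successful in low dimensions. Ogata defined indices of general gapped spin chains for on-site symmetries \cite{O1} and for the reflection \cite{O2}. Gapped ground states of spin chains are short-range entangled \cite{DFC}, and the on-site index classifies such states \cite{KSY}. In two dimensions there is an index with values in $H^3(G,\mathbb T)$ \cite{O3,So}, which is complete for states with symmetric entanglers \cite{BDDC}. It is natural to ask whether this can be continued. Is there, in every dimension, a computable list of indices which determines the symmetric phase, at least for exactly solvable models? Is there one which compares models already known to be equivalent without the symmetry, as the $\bbZ_2$-index of \cite{O2} does for chains?

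In this paper we show that the answer to both questions is negative from dimension four on. This is an analogue of Markov's theorem that manifolds of dimension at least four cannot be classified by an algorithm \cite{Ma}.

Several questions on quantum spin systems are already known to be undecidable. Among them are the existence of a gap \cite{CPW,XSW} and the shape of a phase diagram \cite{BCW}. Tachikawa \cite{Ta} observed that the construction of \cite{CPW} can be made to switch between two symmetry protected phases. In these works the difficulty lies in finding the ground state or its gap, since a computation decides which of two candidate states has the lower energy. They leave open whether the phase can be found once the ground state and the gap are known. The hardness results of \cite{SKYH} are of another kind: they concern the cost of recognizing a phase from copies of an unknown state, under cryptographic assumptions. In our models the gap is $1$, the ground state is known exactly, and only the equivalence relation is undecidable.

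We now describe the setting. Let $\nu\ge4$. We write the points of $\bbZ^\nu$ as $(t,z)$ with $t=(t_1,t_2)$ and $z=(x,y,w)$, $w\in\bbZ^{\nu-4}$. Distances are taken in the sup norm, and $\Lambda(r)$ is the $r$-neighborhood of $\Lambda\subset\bbZ^\nu$. Each site carries the same finite number of qubits. We write $\caA$ for the quasi-local algebra and $\caA_\Lambda$ for the algebra of $\Lambda$. The reflection $\gamma$ is the automorphism of $\caA$ induced by $(t_1,t_2,z)\mapsto(t_2,t_1,z)$, together with a fixed involution of the qubits of a site.

\begin{idefn}
A translation invariant finite range interaction $\Phi$ is \emph{solvable} if its terms are mutually commuting projections, there is a state $\omega$ which vanishes on all of them, and there is an $r$ such that
\begin{align}\label{ltqo}
P_{\Lambda(r)}OP_{\Lambda(r)}=\omega(O)P_{\Lambda(r)},\quad O\in\caA_\Lambda,
\end{align}
for every finite box $\Lambda$. Here $P_\Omega$ is the projection onto the common kernel of the terms located in $\Omega$.
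\end{idefn}

By (\ref{ltqo}), $\omega$ is the only frustration-free state. It is therefore pure, and it is the only translation invariant ground state, because such states minimize the mean energy \cite{BR}. Its bulk Hamiltonian is a sum of commuting projections with a one-dimensional kernel, so it has a gap of at least $1$. Condition (\ref{ltqo}) is local topological order, the condition behind the stability theory of \cite{BHM}. By a \emph{gapped path} we mean a continuous, piecewise $C^1$ path of translation invariant interactions of uniformly bounded range, each of which has a unique translation invariant ground state with a gap of at least $1$.

For the negative statements we use a very generous notion of equivalence.

\begin{idefn}
An isomorphism $\alpha$ between two quantum spin systems on $\bbZ^\nu$ is \emph{quasi-local} if there is a function $\varepsilon(r)$, decaying faster than every power, such that for every finite $\Lambda$ and every $O$ supported in $\Lambda$, the operator $\alpha(O)$ is within $\varepsilon(r)|\Lambda|\,\|O\|$ of an operator supported in $\Lambda(r)$, and the same holds for $\alpha^{-1}$. Two states $\omega,\omega'$ are \emph{equivalent} if
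\[
(\omega\otimes\pi)\circ\alpha=\omega'\otimes\pi'
\]
for a quasi-local $\alpha$ and pure product states $\pi,\pi'$ of auxiliary spin systems with finite-dimensional sites. They are \emph{$\gamma$-equivalent} if, in addition, the reflection extends to the auxiliary systems, preserves $\pi$ and $\pi'$, and is intertwined by $\alpha$.
\end{idefn}

Finite depth circuits and quantum cellular automata are quasi-local, and so are the automorphisms which arise from $C^1$-paths of gapped interactions \cite{BMNS,NSY}. We do not require $\alpha$ to commute with translations.

\begin{ithmA}
Let $\nu\ge4$ and let $K\subset\bbN$ be computably enumerable. There are reflection invariant solvable interactions $\Phi,\Phi_1,\Phi_2,\ldots$ on one spin system on $\bbZ^\nu$, with $n\mapsto\Phi_n$ computable, whose ground states $\omega,\omega_1,\omega_2,\ldots$ have the following properties.
\begin{enumerate}
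\item For every $n$, $\Phi_n$ is joined to $\Phi$ by a gapped path, and $\omega_n$ is obtained from $\omega$ by a translation invariant finite depth circuit.
\item If $n\in K$, the path and the circuit can be chosen reflection invariant.
\item If $n\notin K$, then $\omega_n$ and $\omega$ are not $\gamma$-equivalent.
\end{enumerate}
\end{ithmA}

\begin{ithmB}
Under the same assumptions, there is a second such sequence with the following properties. If $n\in K$, then $\Phi_n$ is joined to $\Phi$ by a reflection invariant gapped path, and $\omega_n$ to $\omega$ by a translation and reflection invariant finite depth circuit. If $n\notin K$, then $\omega_n$ and $\omega$ are not equivalent.
\end{ithmB}

The conclusions apply to every definition of a phase that lies between the two used here. Let us call a sequence of real valued functions $I_1,I_2,\ldots$ on solvable interactions \emph{computable} if one algorithm, given $k$ and the interaction, evaluates $I_k$ to any required precision.

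\begin{icor}
Let $\nu\ge4$.
\begin{enumerate}
\item There is a solvable $\Phi$ such that no algorithm decides whether a given solvable interaction is in the phase of $\Phi$. The same holds for reflection symmetric phases, even if a gapped path without the symmetry is supplied.
\item For every computable sequence of invariants of phases, there are two solvable interactions in different phases on which all the invariants agree. For invariants of reflection symmetric phases, the two can be chosen in the same phase without the symmetry.
\item The light cone radius of a circuit needed to connect two solvable ground states in the same phase has no computable bound.
\end{enumerate}
\end{icor}

Our states are topologically ordered. As with the toric code, uniqueness holds among the frustration-free or translation invariant ground states, and not among all ground states. We make no claim about the phase of product states, or about $\nu=2,3$.

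The models, defined in Section \ref{models}, are stacks of toric codes with the cubic twist of Dijkgraaf--Witten theory \cite{DW,Y}. Related constructions in three dimensions appear in \cite{SPHM,ABPSW}. The computation is carried by a charge whose motion in the $(x,y)$-plane is restricted to a slanted line, and which is reflected by a flux along the $x$-axis and a flux along the $y$-axis. Its trajectory follows one of Conway's iterations \cite{C}. The idea of simulating a register machine by commutator relations goes back to Kharlampovich \cite{Kh}. In Section \ref{machine} we show that a trajectory which ends gives a circuit, and that one which does not end gives an algebraic datum that we call a crossing. Sections \ref{loops} and \ref{obstruction} show that a crossing obstructs every quasi-local equivalence. This is the main part of the proof. It builds on the cleaning of logical operators \cite{BT}, on invariants defined by commutation of operators in the ground state \cite{H}, and on the ability of flux loops to hide charge \cite{EN}. The theorems are deduced in Section \ref{final}.

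\section{The models and their ground states}\label{models}

Let $e_1,e_2$ be the unit vectors of the $t$-plane, and let $e_x,e_y$ be those of the $x$- and $y$-directions.

\begin{defn}
A \emph{pattern} $T$ consists of three disjoint finite sets $I_1,I_2,I_3$ of \emph{types}, a vector $u_i\in\bbZ e_x+\bbZ e_y$ for each type $i$, and a finite set of \emph{terms} $(i,j,k,c)\in I_1\times I_2\times I_3\times(\bbZ e_x+\bbZ e_y)$, subject to the following conditions.
\begin{enumerate}
\item For $i\in I_1$, both components of $u_i$ are nonzero. These types are called \emph{slanted}.
\item There are $H\in I_2$ and $V\in I_3$ with $u_H=e_x$ and $u_V=e_y$. All other types in $I_2\cup I_3$ have $u_i=0$ and are called \emph{planar}.
\item Every term has $j=H$ or $k=V$.
\end{enumerate}
The pattern is \emph{uncrossed} if no term has both $j=H$ and $k=V$. It may contain a distinguished pair of planar types $+,-\in I_2$, the \emph{twins}, whose exchange preserves the set of terms.
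\end{defn}

We fix $r_0\ge1$ bounding all $|u_i|$ and $|c|$, and put $r=10r_0$ and $\Lambda^+=\Lambda(r)$.

A pattern defines a cubical complex. Its vertices are the triples $(i,t,z)$. Edges go from $(i,t,z)$ to $(i,t+e_1,z)$, to $(i,t+e_2,z)$ and, if $u_i\ne0$, to $(i,t,z+u_i)$. The connected components are copies of $\bbZ^2$ or $\bbZ^3$, with their usual faces, and we call them \emph{sheets}. The \emph{plane} $(i,z)$ is the square lattice $\{i\}\times\bbZ^2\times\{z\}$. A cell of type $i\in I_l$ has \emph{color} $l$. A cell is \emph{over} $\Lambda$ if $(t,z)\in\Lambda$ for all its vertices. We place a qubit on each edge and assign it to the site of the initial vertex. The reflection $\gamma$ acts on the complex by exchanging $t_1$ with $t_2$, and the twins if there are any.

All cochains have values in $\bbF_2$, and $d$ is the coboundary. Basis vectors $\ket a$ are labelled by $1$-cochains $a$, and $a$ is \emph{flat} on a face $p$ if $da(p)=0$. Every local operator is a finite sum of operators $X^sf$. Here $X^s\ket a=\ket{a+s}$ with $s$ finitely supported, and $f$ is multiplication by a function of finitely many edges. If such an $s$ is closed, then $s=d\lambda$ for a unique finitely supported $\lambda$, since each sheet has dimension at least two.

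On a plane we use the cubical cup product. For $1$-cochains, its value on the face with first corner $t$ is
\[
(a\cup b)(t)=a(t,t+e_1)\,b(t+e_1,t+e_1+e_2)+a(t,t+e_2)\,b(t+e_2,t+e_1+e_2).
\]
A $0$-cochain multiplies a cell from the left by its value at the first corner, and from the right by its value at the last corner. This product is associative, obeys the Leibniz rule, and is invariant under $t_1\leftrightarrow t_2$. Let $\int$ be the sum over faces, and let $a_{i,z}$ be the restriction of $a$ to the plane $(i,z)$. For cochains of total degree $2$, one of them finitely supported, set
\begin{align}\label{tri}
T(a,a',a'')=\sum_{(i,j,k,c)}\sum_z\int a_{i,z+c}\cup a'_{j,z}\cup a''_{k,z}.
\end{align}
The $l$-th slot sees only the color $l$. In total degree $1$ we have Stokes' formula
\begin{align}\label{stokes}
T(da,a',a'')+T(a,da',a'')+T(a,a',da'')=0 .
\end{align}

For a finitely supported $0$-cochain $\lambda$ of a single color, define
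\[
G(\lambda)\ket a=(-1)^{T(\lambda,a,a)+T(a,\lambda,a)+T(a,a,\lambda)}\ket{a+d\lambda}.
\]
The sign does not depend on the edges of that color, so $G(\lambda)G(\mu)=G(\lambda+\mu)$ within one color. For a general $\lambda$, let $G(\lambda)$ be the product of its three parts in the order of the colors. Let $G_v$ be the operator of a single vertex $v$. By (\ref{stokes}), if $\lambda$ and $\mu$ have the colors $(1,2)$, $(1,3)$ or $(2,3)$, then $G(\lambda)$ and $G(\mu)$ commute up to the sign with exponent
\begin{align}\label{comm}
T(\lambda,\mu,da),\quad T(\lambda,da,\mu),\quad T(da,\lambda,\mu),
\end{align}
respectively. We say that a face is \emph{coupled} to $v$ if it lies in another plane which shares a summand of (\ref{tri}) with the plane of $v$, and it has a corner with the same $t$ as $v$. Let $B_p$ be the projection onto $da(p)=0$, and set
\[
A_v=\frac{1+G_v}{2}\prod_{p\text{ coupled to }v}B_p .
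\]
By (\ref{comm}), the $A_v$ and $B_p$ are commuting projections, and they commute with every $G(\lambda)$. We call them the \emph{constraints}. The constraints \emph{on} $\Omega$ are those whose vertex or face has a vertex over $\Omega$, and $P_\Omega$ is their product. The interaction $\Phi_T$ has the terms $1-A_v$ and $1-B_p$. It is invariant under translations and under $\gamma$.

A \emph{code projection} on a finite set $\Omega$ is a product $\Pi$ of the following factors: one of $B_p$ and $1-B_p$ for each face with a vertex over $\Omega$, and $A_v$ for $v$ in some set $\caV$ of vertices over $\Omega$. A configuration $a$ is \emph{admissible} if it satisfies all the conditions on faces that occur in $\Pi$.

\begin{lem}\label{compress}
Let $\Lambda$ be finite. Suppose that each point outside $\Lambda(r_0)$ lies on a half-line, parallel to $e_1$ or $e_2$, which misses $\Lambda(r_0)$. Let $\Pi$ be a code projection on $\Omega\supset\Lambda^+$. Then for $O\in\caA_\Lambda$ we have
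\[
\Pi O\Pi=\sum_\lambda G(\lambda)f_\lambda\Pi .
\]
Each $\lambda$ is supported on vertices over $\Lambda^+$ which are not in $\caV$. Each $f_\lambda$ is a function of the edges over $\Lambda^+$, invariant under $a\mapsto a+d\mu$ for all $\mu$ supported in $\caV$.
\end{lem}

\begin{proof}
Expand $O$ in the operators $X^sf$. If $ds\ne0$, then $X^s$ changes a face condition and $\Pi X^sf\Pi=0$. Otherwise $s=d\lambda$. The cochain $\lambda$ is constant along each of the half-lines, so it vanishes outside $\Lambda(r_0)$. Thus $X^sf=G(\lambda)f'$, where $f'$ is a function of the edges over $\Lambda^+$. Every $G_v$ commutes with $\Pi$, and $\Pi G_v=\Pi$ for $v\in\caV$. Hence we may delete the part of $\lambda$ in $\caV$. Finally $\Pi f'\Pi=\bar f'\Pi$, where $\bar f'(a)$ is the average of $f'(a+d\mu)$ over the $\mu$ supported in $\caV$.
\end{proof}

For a $0$-cochain $\sigma$, consider the formal sum $\Theta_T(\sigma)=T(\sigma,d\sigma,d\sigma)$. Its \emph{variation} $\Theta_T(\sigma+\lambda)-\Theta_T(\sigma)$ under a finitely supported $\lambda$ is a finite sum. Let $\bbE$ be the expectation when the values of $\sigma$ are independent uniform bits.

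\begin{prop}\label{state}
The interaction $\Phi_T$ is solvable. Its ground state $\omega_T$ satisfies $\omega_T(X^sf)=0$ if $ds\ne0$, and
\begin{align}\label{formula}
\omega_T(X^{d\lambda}f)=\bbE\left[(-1)^{\Theta_T(\sigma+\lambda)-\Theta_T(\sigma)}f(d\sigma)\right].
\end{align}
\end{prop}

\begin{proof}
The vector $P_\Omega\ket0$ is a nonzero multiple of a signed sum of distinct vectors $\ket{d\lambda}$. By compactness there is a state $\omega_T$ satisfying all the constraints. Apply Lemma \ref{compress} to a box $\Lambda$ and $\Pi=P_{\Lambda^+}$. Only $\lambda=0$ occurs. Each sheet meets $\Lambda^+$ in a box, on which flat cochains are exact. So $f_0$ is constant on the admissible configurations, and (\ref{ltqo}) follows.

In $\omega_T$, the law of $a$ is concentrated on flat cochains and is invariant under adding any $d\lambda$. It is therefore the law of $d\sigma$. By (\ref{stokes}), the sign of $G(\lambda)$ at $a=d\sigma$ is given by the variation of $\Theta_T$. Since $\omega_T(G(\lambda)\,\cdot\,)=\omega_T$, we obtain (\ref{formula}).
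\end{proof}

\section{The models associated to a machine}\label{machine}

Let $m\in\bbN$. We consider partial maps $h$ on $\bbZ$ such that, for each $q\in\{0,\ldots,m-1\}$, either $h$ is undefined on $m\bbZ+q$, or
\[
h(mk+q)=m_qk+n_q,\quad k\in\bbZ,
\]
with integers $m_q\ge1$ and $n_q$. Put $\epsilon_q=1$ in the second case. In the first case put $\epsilon_q=0$, $m_q=1$ and $n_q=0$. The orbit of $s\in\bbZ$ \emph{ends} if it reaches a point where $h$ is undefined. The next lemma is Conway's \cite{C}, and we recall its proof.

\begin{lem}\label{conway}
For each computably enumerable $K\subset\bbN$, there are such a map $h$ and an integer $s_*$ for which the orbit of $2^ns_*$ ends if and only if $n\in K$.
\end{lem}

\begin{proof}
The set $K$ is the halting set of a register machine with its input in the first register \cite{Mi}. Assign distinct primes to the registers and to the instructions, with $2$ for the first register, and let $m$ be their product. Encode a configuration by the prime of the current instruction, times the prime of each register raised to its content. One step of the machine multiplies the code by a positive rational number. This number depends only on the residue $q$ of the code modulo $m$, and its denominator divides $m$ and $q$. This defines $h$ on the residues of non-halting instructions, and we leave it undefined elsewhere. Let $s_*$ be the prime of the first instruction.
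\end{proof}

Given $h$, we take the types
\[
I_1=\{*\}\cup\{q\}_q,\quad I_2=\{H\}\cup\{q'\}_q,\quad I_3=\{V\}\cup\{q''\}_q,
\]
where $0\le q<m$, with $u_*=e_y-e_x$ and $u_q=m_qe_y-me_x$. Write $\langle\phi,\chi,\eta\rangle=\int\phi\cup d\chi\cup d\eta$. We specify the terms of the pattern $T$ through
\begin{align}\label{ref}
\Theta_T(\sigma)=\sum_{z,q}\Big(\langle\sigma_{q,z}+\sigma_{*,z+qe_x},\sigma_{H,z},\sigma_{q'',z}\rangle
+\langle\sigma_{q,z}+\epsilon_q\sigma_{*,z+n_qe_y},\sigma_{q',z},\sigma_{V,z}\rangle\Big).
\end{align}
This pattern is uncrossed. For $s\in\bbZ$, the pattern $T_s$ has one more term:
\[
\Theta_{T_s}=\Theta_T+\Psi_s,\quad \Psi_s(\sigma)=\sum_z\langle\sigma_{*,z+se_x},\sigma_{H,z},\sigma_{V,z}\rangle .
\]
We use $T$ and $T_s$ in two versions. The first is the one just described. In the version \emph{with twins}, we add planar types $+,-$ to $I_2$, and we add
\begin{align}\label{twin}
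\sum_z\langle\sigma_{*,z},\sigma_{+,z}+\sigma_{-,z},\sigma_{V,z}\rangle
\end{align}
to both $\Theta_T$ and $\Theta_{T_s}$.

\begin{prop}\label{halt}
Suppose that the orbit of $s$ ends. Then, in both versions, $\omega_{T_s}$ is obtained from $\omega_T$ by a translation and reflection invariant finite depth circuit, and $\Phi_{T_s}$ is joined to $\Phi_T$ by a reflection invariant gapped path. In the version with twins, the same holds for every $s$ without the reflection invariance.
\end{prop}

\begin{proof}
For two formal sums we write $\Theta\simeq\Theta'$ if $\Theta-\Theta'$ has the same variations as $\Xi(d\sigma)$, where $\Xi(a)$ is a translation and reflection invariant formal sum of cubic monomials in $a$, of bounded range.

The class of $\sum_z\langle\sigma_{i,z+c_1},\sigma_{H,z+c_2},\sigma_{V,z+c_3}\rangle$ is unchanged if we shift $c_1$ by $u_i$, $c_2$ by $u_H$, or $c_3$ by $u_V$. Indeed, the shift adds to one argument a $0$-cochain $\beta$ whose values are edge variables of $a=d\sigma$. By Stokes' formula the difference has the same variations as a sum of terms $\int\beta\cup a\cup a$, $\int a\cup\beta\cup a$ or $\int a\cup a\cup\beta$.

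Let $s=s_0,s_1,\ldots,s_N$ be the orbit, and write $s_l=mk_l+q_l$. Define a linear involution $\caL$ of the $0$-cochains by
\begin{align*}
(\caL\sigma)_{q'',z}&=\sigma_{q'',z}+\sum_{l:\,q_l=q}\sigma_{V,z-mk_le_x},\\
(\caL\sigma)_{q',z}&=\sigma_{q',z}+\sum_{l:\,q_l=q}\sigma_{H,z-m_qk_le_y},
\end{align*}
leaving the other types unchanged. With $q=q_l$ and $k=k_l$, the $l$-th step contributes
\begin{align*}
&\sum_z\langle\sigma_{q,z+mke_x}+\sigma_{*,z+s_le_x},\,\sigma_{H,z+mke_x},\,\sigma_{V,z}\rangle\\
&\quad+\sum_z\langle\sigma_{q,z+m_qke_y}+\epsilon_q\sigma_{*,z+s_{l+1}e_y},\,\sigma_{H,z},\,\sigma_{V,z+m_qke_y}\rangle
\end{align*}
to $\Theta_T(\caL\sigma)-\Theta_T(\sigma)$. Since $m_qke_y-mke_x=ku_q$ and $e_y-e_x=u_*$, this is $\simeq\Psi_{s_l}+\epsilon_q\Psi_{s_{l+1}}$. For $l=N$ the second summand is absent. The sum over $l$ telescopes, so
\begin{align}\label{change}
\Theta_T\circ\caL\simeq\Theta_{T_s}.
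\end{align}
In the version with twins, (\ref{change}) also holds for every $s$ with another involution, namely the one which only adds $\sigma_{H,z-se_y}$ to $\sigma_{+,z}$. This one does not commute with $\gamma$.

The same formulas define $\caL$ on $1$-cochains, and $d\caL=\caL d$. Let $\Xi$ be the sum that appears in (\ref{change}), and let $\alpha$ be the conjugation $O\mapsto\mathcal U^*O\,\mathcal U$ by the formal unitary $\mathcal U\ket a=(-1)^{\Xi(a)}\ket{\caL a}$. It consists of a layer of commuting CCZ gates and a layer of commuting CNOT gates. Since $\caL$ preserves $\bbE$, (\ref{formula}) and (\ref{change}) give $\omega_{T_s}\circ\alpha=\omega_T$.

Each gate $Q$ is a self-adjoint unitary, and is joined to $1$ by $e^{i\pi\theta(1-Q)/2}$, $\theta\in[0,1]$. Doing this one layer at a time gives a path of solvable interactions from $\Phi_T$ to $\alpha(\Phi_T)$. The interactions $\alpha(\Phi_T)$ and $\Phi_{T_s}$ have the same unique frustration-free state and a gap of at least $1$. Their convex combinations inherit these properties, and they complete the path. For the first choice of $\caL$, both layers are reflection invariant.
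\end{proof}

When the orbit does not end, we use the following datum.

\begin{defn}\label{cross}
Let $g$ be a $0$-cochain of color $1$ which is constant on each sheet, with values $g(i,z)$. Set
\[
\kappa_{jk}(z)=\sum_{(i,c):\ (i,j,k,c)\text{ is a term}}g(i,z+c).
\]
We call $g$ a \emph{crossing of radius $\ell$} if
\begin{enumerate}
\item $\kappa_{HV}(0)=1$,
\item $\kappa_{Hk}(xe_x)=0$ for all planar $k\in I_3$ and $|x|\le\ell$,
\item $\kappa_{jV}(ye_y)=0$ for all planar $j\in I_2$ other than the twins, and $|y|\le\ell$.
\end{enumerate}
\end{defn}

\begin{lem}\label{nonhalt}
Say that an orbit \emph{ends early} if it ends without leaving $[-\ell-m,\ell+m]$. If the orbit of $s$ does not end early, then $T_s$ has a crossing of radius $\ell$, in both versions.
\end{lem}

\begin{proof}
Let $\caO$ be the set of integers whose orbits do not end early. For $|mk|\le\ell$ we have
\begin{align}\label{inv}
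1_\caO(mk+q)=\epsilon_q1_\caO(m_qk+n_q).
\end{align}
Set $g(*,z)=1_\caO(x+y)$. On a sheet of type $q$ through $xe_x$ with $|x|\le\ell$, set $g=1_\caO(x+q)$. On one through $ye_y$ with $|y|\le\ell$, set $g=\epsilon_q1_\caO(y+n_q)$. On the remaining sheets set $g=0$. A sheet contains at most one point of each axis. If it contains both, then $x=mk$ and $y=m_qk$ for some $k$, and the two prescriptions agree by (\ref{inv}). Conditions 2 and 3 can be read off from (\ref{ref}), and $\kappa_{HV}(0)=1_\caO(s)=1$.
\end{proof}

\section{Flux loops}\label{loops}

In this section $T$ is any pattern. Let $\rho\ge2r$ be an integer and let $L=100r_0\rho$. We set
\begin{align*}
D_k&=[-kL,kL]^\nu,\\
\Gamma&=\{\max(|t_1|,|x|)=L,\ t_2=y=w=0\},&\Gamma_k&=\Gamma(k\rho),\\
M&=\{t_1=x=0\},&M_k&=M(k\rho).
\end{align*}
The \emph{height} of a point is $(y,w)$. It is constant on the sheets of type $H$ and on planar sheets. The \emph{holonomy} of a sheet of type $H$ is the sum of $a$ along the square
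\[
C=\{t_1=0,\ \max(|t_2|,|x-L|)=L/2\}
\]
in that sheet. At height zero, this square winds once around $\Gamma$.

Let $\caH$ be a finite set of sheets of type $H$. Let $b$ be the indicator of the edges in these sheets which go from $t_2=0$ to $t_2=1$ and have $|t_1|,|x|\le L$. In each sheet of $\caH$, $db$ is a loop of flux along $\Gamma$. Let $\eta(a)$ be the $0$-cochain which sums $a$ along the line in the direction $e_1$, starting from $t_1=-L$. Define a local unitary by
\[
U_\caH\ket a=(-1)^{T(a,b,\eta(a))}\ket{a+b}.
\]
Similarly, let $b'$ be the indicator of the edges from $t_1=0$ to $t_1=1$ with $|t_2|,|y|\le8L$, in the sheet of type $V$ through the origin. Let $\eta'(a)$ sum $a$ in the direction $e_2$, starting from $t_2=-8L$. Define
\[
F\ket a=(-1)^{T(a,\eta'(a),b')}\ket{a+b'}.
\]

\begin{lem}\label{flux}
Suppose that the sheets of $\caH$ have heights of norm at most $k\rho$, with $0\le k\le3$, and set $\psi_\caH=\omega_T(U_\caH^*\,\cdot\,U_\caH)$.
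\begin{enumerate}
\item The state $\psi_\caH$ equals $\omega_T$ outside $D_2$. In this state $da=db$, and the holonomy is $1$ exactly on the sheets of $\caH$.
\item We have $\psi_\caH(A_v)=1$ if $v$ is outside $\Gamma_{k+1}$, or if the plane of $v$ shares no summand of (\ref{tri}) with a plane in $\caH$.
\item The unitary $F$ is supported in $M_1$ and commutes with all the constraints on $D_7$.
\end{enumerate}
\end{lem}

\begin{proof}
The unitary $U_\caH$ is supported in $D_2$ and shifts $a$ by $b$, which gives 1.

For 2, we compare the signs of $G(\lambda)U_\caH$ and $U_\caH G(\lambda)$. If $\lambda$ has color $2$, they agree. If it has color $1$, their exponents differ by
\[
T(\lambda,b,a)+T(d\lambda,b,\eta)=T(\lambda,b,a+d\eta)+T(\lambda,db,\eta).
\]
The cup product with $b$ on the left sees only edges in the direction $e_1$, and $d\eta=a$ on these edges. So only the last term remains, and it involves $\lambda$ only near the support of $db$. If $\lambda$ has color $3$, then $\eta(a+d\lambda)=\eta(a)+\lambda+\lambda_0$, where $\lambda_0$ is the value of $\lambda$ at the starting point of the line. The exponents differ by $T(a,b,\lambda_0)$, which involves $\lambda$ only at $t=(-L,1)$, in planes which share a summand with a plane meeting the support of $b$. Hence $U_\caH$ commutes with $G_v$ in the stated cases, and $db$ vanishes on the faces coupled to $v$.

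The same computation, with the colors $2$ and $3$ exchanged, shows that $F$ commutes with all the constraints except those near the boundary of its rectangle. This gives 3.
\end{proof}

The next lemma says that the reflection may be applied to one of two concentric annuli alone. Consider the annuli
\[
N_l=\big\{(t,z):\ \big|\,|t-(L,0)|-lL/4\,\big|\le7\rho,\ |z|\le7\rho\big\},\quad l=1,2 .
\]
From now on, $\gamma$ denotes the translate of the reflection whose mirror is $t_1-L=t_2$. It preserves $N_1$ and $N_2$.

\begin{lem}\label{partial}
For $O_l\in\caA_{N_l}$ we have $\psi_\caH(O_1\gamma(O_2))=\psi_\caH(O_1O_2)$.
\end{lem}

\begin{proof}
It suffices to take $O_l=X^{s_l}f_l$. Both sides vanish unless $s_l=d\lambda_l$ for $l=1,2$. The color $1$ part of $\lambda_l$ is supported over $N_l(r_0)$, since every other vertex is joined to infinity by a half-line in a direction $\pm u_i$ which misses $N_l(r_0)$. The planar parts of $\lambda_l$ may be equal to $1$ in the hole of the annulus.

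By the definition of $U_\caH$, the state $\psi_\caH$ is given by (\ref{formula}) with $f(b+d\sigma)$ in place of $f(d\sigma)$, and with $\Theta_T$ replaced by $\Theta_T(\sigma)+T(d\sigma,b,\eta(d\sigma))$. By (\ref{stokes}), the latter equals
\begin{align}\label{thetab}
T(\sigma,b+d\sigma,d\sigma)+T(\sigma,db,\eta(d\sigma)).
\end{align}
Consider its variation under $\lambda=\lambda_1+\lambda_2$. In the first term, each monomial of the variation contains $d\lambda$ or the color $1$ part of $\lambda$. So this variation has the form $\Delta(\sigma,\lambda_1)+\Delta(\sigma,\lambda_2)$, where $\Delta(\sigma,\lambda_l)$ depends on $\sigma$ only over $N_l^+$. The variation of the second term is $T(\sigma,db,\eta(d\lambda))$. It depends on $\sigma$ only near $t=(\pm L,0)$, and on $\lambda$ only through its color $3$ part at $t=(L+1,1)$. By independence,
\begin{align*}
\psi_\caH(O_1O_2)&=\bbE\big[(-1)^{T(\sigma,db,\eta(d\lambda))}\big]\,e(O_1)\,e(O_2),\\
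e(O_l)&=\bbE\big[(-1)^{\Delta(\sigma,\lambda_l)}f_l(b+d\sigma)\big].
\end{align*}
The point $(L+1,1)$ lies on the mirror, and $\gamma$ fixes the types of color $3$. So the first factor does not change when $\lambda_2$ is replaced by $\gamma\lambda_2$.

The substitution $\sigma\to\gamma\sigma$ turns $e(\gamma(O_2))$ into $e(O_2)$ with $\gamma b$ in place of $b$. Over $N_2^+$, the cochains $b$ and $\gamma b$ are closed and have the same sum around the annulus. They therefore differ by some $d\mu$ of color $2$. This can be absorbed into $\sigma$, whose color $2$ part enters only through $b+d\sigma$. Hence $e(\gamma(O_2))=e(O_2)$.
\end{proof}

\section{Crossings and automorphic equivalence}\label{obstruction}

This section is devoted to the proof of the following theorem.

\begin{thm}\label{main}
Let $T$ be an uncrossed pattern, and let $T'$ be a pattern which has a crossing of every radius. Then $\omega_T$ and $\omega_{T'}$ are not $\gamma$-equivalent. If $T'$ has no twins, they are not equivalent.
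\end{thm}

Suppose the contrary. Let $\caA$ and $\caA'$ be the two algebras, including the auxiliary systems, and let $\omega$ and $\omega'$ be the two states on them. We have a quasi-local $\alpha:\caA'\to\caA$ with $\omega\circ\alpha=\omega'$. If $T'$ has twins, $\alpha$ intertwines the reflections. By translating $\alpha$, we place the mirror as in Section \ref{loops}, and this does not affect its locality bounds. We choose one $r_0$ for both patterns.

We count the projection onto the pure state of each auxiliary site as a constraint, and include it in the code projections. The lemmas above remain valid, since we may first take the partial expectation of an operator in the auxiliary state.

We let $\rho\to\infty$, and write $\approx$ for equality up to an error which decays faster than every power of $\rho$. A state depending on $\rho$ is \emph{locally ground} on $\Lambda$ if the constraints on $\Lambda$ have expectation $\approx1$, uniformly. We shall often use the following facts. A product of $O(\rho^\nu)$ commuting projections with expectation $\approx1$ has expectation $\approx1$. If $\varphi(P)\approx1$ for a projection $P$, then $\varphi(O)\approx\varphi(OP)\approx\varphi(POP)$ for uniformly bounded $O$. Finally, if $O$ is supported in a set $\Lambda$ of size $O(\rho^\nu)$, then $\alpha^{\pm1}(O)$ is $\approx$ an operator supported in $\Lambda(\rho)$.

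\begin{lem}\label{transfer}
If $\varphi$ is locally ground on $\Lambda(\rho)$, then $\varphi\circ\alpha$ is locally ground on $\Lambda$. The same holds for $\alpha^{-1}$.
\end{lem}

\begin{proof}
Let $Q$ be a constraint on $\Lambda$. Then $\alpha(Q)\approx O$, where $O$ is supported in a box $B$ with $B^+\subset\Lambda(\rho)$. By (\ref{ltqo}),
\[
\varphi(\alpha(Q))\approx\varphi(P_{B^+}OP_{B^+})\approx\omega(O)\approx\omega'(Q)=1.
\]
The argument for $\alpha^{-1}$ is the same.
\end{proof}

The plan is as follows. We find a flux loop of $T$ which, seen in the model $T'$, has holonomy in a single sheet of type $H$. The crossing then gives an operator $S$ which avoids a certain wall and detects the action of $F$. In the uncrossed model, no operator avoiding the wall can do this.

\begin{lem}\label{thin}
Let $E\in\caA'$ be the projection onto the following event: among the sheets of type $H$ with height of norm at most $6\rho$, the holonomy is $1$ exactly on the sheet through the origin. There is a set $\caH$ of sheets of $T$, with heights of norm at most $3\rho$, such that $\psi_\caH(\alpha(E))\approx1$.
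\end{lem}

\begin{proof}
We have $\alpha(E)\approx O\in\caA_N$, where
\[
N=\{|t_1|\le7\rho,\ |(y,w)|\le7\rho,\ \mathrm{dist}((t_2,x),C)\le7\rho\}.
\]
By Lemma \ref{compress}, $P_{N^+}OP_{N^+}=fP_{N^+}$ for a gauge invariant function $f$ of the edges over $N^+$.

A sheet of type $H$ meets $N^+$, if at all, in an annulus times an interval. Every other sheet meets it in simply connected pieces. This is clear for planar sheets and for sheets of type $V$, on which $x$ is constant. On a slanted sheet, $x$ varies by at most $16r_0\rho$ while $|y|\le8\rho$. This is less than the width of the hole of the annulus, so the sheet cannot go around the hole. Consequently, on flat configurations $f$ depends only on the holonomies of the sheets of type $H$.

Now take the flux loop of the model $T'$ in the single sheet through the origin, and let $\varphi$ be its composition with $\alpha^{-1}$. Then $\varphi(\alpha(E))=1$. By Lemmas \ref{flux} and \ref{transfer}, $\varphi$ is locally ground outside $\Gamma_2$. Therefore $\varphi(fP_{N^+})\approx1$. Also, in $\varphi$ the holonomies at heights of norm greater than $3\rho$ vanish with probability $\approx1$, because there the square bounded by $C$ is flat. Since $\|fP_{N^+}\|\le\|O\|\approx1$, there is a value of the holonomies, supported at heights of norm at most $3\rho$, at which $f\approx1$. Let $\caH$ be its support. By Lemma \ref{flux}, $\psi_\caH(O)$ is this value of $f$.
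\end{proof}

We fix this $\caH$ and set $\psi=\psi_\caH$ and $\psi'=\psi\circ\alpha$. The state $\psi'$ is locally ground outside $\Gamma_5$, and it is $\approx\omega'$ on $D_6\setminus D_3$.

Let $\Sigma=[-4L,4L+1]^2$ be a square in the $t$-plane. For a configuration $a$ of the model $T'$, and for $|x|\le10\rho$, let $\fl_{j,z}(a)$ be the sum of $da$ over the faces of the plane $(j,z)$ within distance $6\rho$ of $t=(L,0)$. We call $a$ \emph{regular} if
\begin{description}
\item[(R1)] $a$ is flat on all faces over $D_5$ which are not over $\Gamma_5$,
\item[(R2)] the sum of $a_{j,z}$ along $\partial\Sigma$ vanishes for all $j\in I_2\cup I_3$ and $|z|\le5L$,
\item[(R3)] the event $E$ holds,
\item[(R4)] if there are twins, $\fl_{+,ye_y}(a)=\fl_{-,ye_y}(a)$ for $|y|\le6\rho$.
\end{description}

\begin{lem}\label{regular}
In the state $\psi'$, the configuration is regular with probability $\approx1$. Let $a$ be regular, $|x|\le10\rho$ and $|z|\le5L$. Then $\fl_{V,z}=0$. Moreover, $\fl_{H,z}=1$ if $z$ has height zero, and $\fl_{H,z}=0$ otherwise.
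\end{lem}

\begin{proof}
Condition (R1) holds because $\psi'$ is locally ground outside $\Gamma_5$. Condition (R2) holds in $\omega'$ and concerns only $D_6\setminus D_3$. Condition (R3) is Lemma \ref{thin}.

For (R4), let $Z^\pm_l$ be the sign of the sum of $a$ along the square $|t-(L,0)|=lL/4$ in the plane $(\pm,ye_y)$. Under (R1) we have $Z_l^\pm=(-1)^{\fl_{\pm,ye_y}}$ for $l=1,2$. The operator $\alpha(Z_l^+)$ is $\approx$ an element of $\caA_{N_l}$, and $\gamma(\alpha(Z_2^+))=\alpha(Z_2^-)$. By Lemma \ref{partial},
\[
\psi'(Z_1^+Z_2^-)\approx\psi'(Z_1^+Z_2^+)\approx1 .
\]
This proves (R4). It is the only place where we use the symmetry of $\alpha$.

For the last statements, recall that $da$ sums to zero over the boundary of every box in a three-dimensional sheet. Let $x_0,y_0$ be the coordinates of $z$. In the sheet of type $H$, take the box $0\le t_1\le2L$, $|t_2|\le L/2$, $x_0\le x\le3L/2$. By (R1), only the sides $x=x_0$ and $t_1=0$ contribute. Thus $\fl_{H,z}$ is the holonomy of the sheet, which is given by (R3) at heights of norm at most $6\rho$ and vanishes at the others. In the sheet of type $V$, take the box $0\le t_1\le2L$, $|t_2|\le L/2$, $y_0\le y\le5L$. Now only the side $y=y_0$ can contribute, so $\fl_{V,z}=0$.
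\end{proof}

The walls are the sets $W_k=\{|t_1|\le k\rho,\ |z|\le k\rho\}$, with no restriction on $t_2$. Let $F$ be the unitary of Section \ref{loops} for the model $T'$.

\begin{lem}\label{string}
There is a unitary $S\in\caA'$, supported in $D_5^+\setminus W_9$, such that
\[
\psi'(S)\approx1,\quad\psi'(F^*SF)\approx-1 .
\]
\end{lem}

\begin{proof}
Let $g$ be a crossing of $T'$ of radius $10\rho$. Let $\lambda_D$ and $\lambda_\Gamma$ be its restrictions to the vertices over $D_4$ and over $\Gamma_5$, respectively. In this proof $\kappa_{jk}(z)$ is defined as in Definition \ref{cross}, with $g(i,z)$ set to zero for $|z|>4L$. This does not change it for $|z|\le3L$. The sign of $G(\lambda_D)$ has the exponent $\sum_{j,k,z}\kappa_{jk}(z)\int_\Sigma a_{j,z}\cup a_{k,z}$.

For $1$-cochains $\beta,\beta'$ on $\Sigma$, let $\chi(\beta)$ be the $0$-cochain on $\partial\Sigma$ obtained by summing $\beta$ along the boundary from a fixed corner. Set
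\[
J(\beta,\beta')=\int_\Sigma\beta\cup\beta'+\int_{\partial\Sigma}\chi(\beta)\cup\beta' .
\]
This expression is bilinear. If $\beta$ sums to zero along $\partial\Sigma$, then $d\chi(\beta)=\beta$ there, and Stokes' formula gives
\begin{align}\label{J}
J(d\mu,\beta)=\int_\Sigma\mu\cup d\beta,\quad J(\beta,d\mu)=\int_\Sigma d\beta\cup\mu .
\end{align}
Define a diagonal unitary by
\[
R(a)=(-1)^{\sum_{j,k,z}\kappa_{jk}(z)J(a_{j,z},a_{k,z})}.
\]
By (\ref{J}), $R=1$ on flat configurations, so $\omega'(G(\lambda_D)R)=1$. In the product $G(\lambda_D)R$ the integrals over $\Sigma$ cancel, and $d\lambda_D$ is supported near the boundary of $D_4$ because $dg=0$. The product is therefore supported in $D_5\setminus D_3$, and $\psi'(G(\lambda_D)R)\approx1$. Since $\psi'$ is locally ground outside $\Gamma_5$, we also have $\psi'(G(\lambda_D+\lambda_\Gamma))\approx1$. Hence
\begin{align}\label{S0}
\psi'(G(\lambda_\Gamma)R)\approx1 .
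\end{align}

Let $a$ be regular. Let $\xi$ be a $1$-cochain which, over $D_5$, is closed and supported in $|t_1|,|x|\le10\rho$. On the square $\Sigma$ of each plane we have $\xi_{j,z}=d\mu$, where $\mu=0$ for $t_1<-10\rho$ and $\mu$ is a constant $\tau_{j,z}$ for $t_1>10\rho$. By (R1), (R2) and (\ref{J}),
\begin{align}\label{twist}
R(a+\xi)=R(a)\,(-1)^{\sum_{j,k,z}\kappa_{jk}(z)\left(\tau_{j,z}\fl_{k,z}(a)+\fl_{j,z}(a)\tau_{k,z}\right)} .
\end{align}
We use this twice.

First, let $a$ and $a+\xi$ be regular, with $\xi$ supported on edges over $W_{10}$. By (R1), $\xi$ is closed over $D_5$. So $\tau$ is constant along each sheet of type $H$ or $V$. It vanishes for $|z|>10\rho$, and hence it vanishes on these sheets. Every term has $j=H$ or $k=V$, and $\fl_{V,z}=0$ by Lemma \ref{regular}. The only possible contributions to (\ref{twist}) are therefore $\kappa_{Hk}(z)\fl_{H,z}\tau_{k,z}$ with $k$ planar. Here $\fl_{H,z}=1$ only on the $x$-axis, where $\kappa_{Hk}=0$ by condition 2 of Definition \ref{cross}. Thus $R(a+\xi)=R(a)$.

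It follows that, on regular configurations, $R$ agrees with a $\pm1$-valued function $\tilde R$ of those edges over $D_5^+$ which are not over $W_{10}$. Set $S=G(\lambda_\Gamma)\tilde R$. It has the required support, and $\psi'(S)\approx1$ by (\ref{S0}) and Lemma \ref{regular}.

Second, let $\xi=b'$, the cochain by which $F$ shifts. If $a$ is regular, so is $a+b'$. Now $\tau_{V,z}=1$ on the $y$-axis, and all other $\tau$ vanish. The exponent in (\ref{twist}) is
\[
\sum_y\sum_{j\in I_2}\kappa_{jV}(ye_y)\,\fl_{j,ye_y}(a).
\]
The type $H$ contributes $\kappa_{HV}(0)=1$. The planar types have $\fl_{j,ye_y}=0$ for $|y|>6\rho$. For $|y|\le6\rho$, the twins cancel each other by (R4), since $\kappa_{+V}=\kappa_{-V}$. The other planar types contribute nothing, by condition 3 of Definition \ref{cross}. Thus $\tilde R(a+b')=-\tilde R(a)$. Finally $F$ commutes with $G(\lambda_\Gamma)$, because their supports are disjoint. This gives $\psi'(F^*SF)\approx-1$.
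\end{proof}

It remains to see that this cannot happen in the uncrossed model.

\begin{lem}\label{clean}
Let $\varphi$ be a state on $\caA$ which is locally ground on $D_6^+\setminus\Gamma_6$ and is $\approx\psi$, in norm, on $D_7\setminus M_2$. Then $\varphi(O)\approx\psi(O)$ for all uniformly bounded $O$ supported in $D_6\setminus W_8$.
\end{lem}

\begin{proof}
Let $\caV$ consist of the vertices over $D_6^+$ which lie outside $\Gamma_4$, or on a sheet of type $V$, or on a planar sheet whose height has norm greater than $3\rho$. Since $T$ is uncrossed, no plane of type $V$ shares a summand with a plane of type $H$. So Lemma \ref{flux} gives $\psi(A_v)=1$ for all $v\in\caV$. Let $\Pi$ be the code projection on $D_6^+$ with this $\caV$ and with the face conditions $da=db$. Then $\psi(\Pi)=1$. Each factor of $\Pi$ is either a constraint on $D_6^+\setminus\Gamma_6$ or is supported in $D_7\setminus M_2$. Hence $\varphi(\Pi)\approx1$.

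Lemma \ref{compress} applies to $D_6\setminus W_8$, because the wall is unbounded in $t_2$. It gives $\Pi O\Pi=\sum_\lambda G(\lambda)f_\lambda\Pi$. Here the $\lambda$ are supported over $\Gamma_4$, far from $M_3$. The $f_\lambda$ depend on the edges over $D_6^+\setminus W_7$, and they are invariant under the gauge transformations supported in $\caV$.

We claim that $f_\lambda(a+\xi)=f_\lambda(a)$ whenever $a$ and $a+\xi$ are admissible and $\xi$ is supported on edges over $M_3$. Each sheet meets $D_6^+$ in a box, on which $\xi$ is closed, so $\xi=d\mu$ there. We treat the sheets separately.
\begin{itemize}
\item On a sheet of type $V$, or a planar sheet with height of norm greater than $3\rho$, all vertices of the box belong to $\caV$.
\item On the remaining planar sheets, $\xi$ is supported over $W_3$, where $f_\lambda$ does not depend on it.
\item Suppose that the sheet is slanted or of type $H$, and that its box meets $M_3$. The box contains a plane with $|x|>3\rho$. Indeed, from a point of $M_3$ we can make $7\rho$ steps along $u_i$ or $-u_i$ without leaving $D_6^+$. This plane joins the parts $t_1>3\rho$ and $t_1<-3\rho$, so the vertices outside $M_3$ form a connected set. We may therefore choose $\mu$ supported over $M_3$, and hence in $\caV$.
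\end{itemize}
This proves the claim.

By the claim, each $f_\lambda$ agrees on admissible configurations with a function of the edges which are not over $M_3$. We thus obtain an operator $O'$, supported in $D_7\setminus M_2$, with
\[
O'\Pi=\Pi O'=\Pi O\Pi .
\]
The operators with this support which commute with $\Pi$ form a finite-dimensional $C^*$-algebra, on which multiplication by $\Pi$ is a $*$-homomorphism. So we may choose $O'$ with $\|O'\|=\|\Pi O\Pi\|\le\|O\|$. Then
\[
\varphi(O)\approx\varphi(O'\Pi)\approx\varphi(O')\approx\psi(O')=\psi(O).
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $\varphi=\psi'(F^*\alpha^{-1}(\,\cdot\,)F)$. By Lemma \ref{flux}, the state $\psi'(F^*\,\cdot\,F)$ is locally ground on $D_7\setminus\Gamma_5$ and equals $\psi'$ outside $M_1$. By Lemma \ref{transfer} and the quasi-locality of $\alpha^{-1}$, $\varphi$ satisfies the assumptions of Lemma \ref{clean}. For the unitary $S$ of Lemma \ref{string}, $\alpha(S)$ is $\approx$ an operator supported in $D_6\setminus W_8$. Therefore
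\[
-1\approx\psi'(F^*SF)=\varphi(\alpha(S))\approx\psi(\alpha(S))=\psi'(S)\approx1 ,
\]
which is a contradiction for large $\rho$.
\end{proof}

\begin{rem}\label{strict}
Suppose that $\alpha$ and $\alpha^{-1}$ enlarge supports by at most $\ell_0$. Then every $\approx$ above is an equality as soon as $\rho\ge2(\ell_0+2r)$. For such a $\rho$, the proof shows that $T'$ has no crossing of radius $10\rho$.
\end{rem}

\section{Undecidability of the classification}\label{final}

\begin{proof}[Proof of Theorems A and B]
Take $h$ and $s_*$ from Lemma \ref{conway}, and set $\Phi=\Phi_T$ and $\Phi_n=\Phi_{T_s}$ with $s=2^ns_*$. We use the version with twins for Theorem A and the version without twins for Theorem B. The spin system does not depend on $n$, and the terms of $\Phi_n$ are explicit matrices with rational entries. The interactions are solvable by Proposition \ref{state}. All the paths and circuits are provided by Proposition \ref{halt}. If $n\notin K$, then by Lemma \ref{nonhalt} the pattern $T_s$ has a crossing of every radius. Since $T$ is uncrossed, Theorem \ref{main} applies.
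\end{proof}

\begin{proof}[Proof of the Corollary]
Let $K$ be computably enumerable but not decidable, so that its complement is not computably enumerable. The first statement follows at once from Theorems A and B. The path without symmetry in Proposition \ref{halt} is computable from $n$.

For the second statement, consider the set of those $n$ for which $I_k(\Phi_n)\ne I_k(\Phi)$ for some $k$. It is computably enumerable and disjoint from $K$. Hence it misses some $n\notin K$, and the pair $\Phi,\Phi_n$ has the required property.

For the third statement, use the sequence of Theorem B. Suppose that for every $n\in K$ there is a circuit whose light cone radius is at most a computable function of $n$. By Remark \ref{strict} and Lemma \ref{nonhalt}, the orbit of $2^ns_*$ then ends inside an interval computable from $n$. We could decide whether $n\in K$ by following the orbit until it ends, repeats a value, or leaves this interval.
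\end{proof}

\begin{rem}
Theorem A also holds with an on-site $\bbZ_2$ symmetry in place of the reflection, namely the exchange of the twins alone. The circuits for $n\in K$ do not act on the twins, and the proof of Lemma \ref{partial} applies with $\gamma b=b$.
\end{rem}

\end{document}
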